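\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\Bs}{\mathcal{B}}

\title{Bounds on the centrality dependence of prompt photon production in measured event classes of d+Au, Au+Au, p+Pb, and Pb+Pb collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the prompt photon nuclear modification factor in centrality classes defined by a measured soft activity $V$ instead of the impact parameter. In the Monte Carlo Glauber model with independent nucleons and additive activity, it is the product of an averaged nuclear PDF modification and a selection bias factor. The latter has so far been computed one model at a time. We prove that for the peripheral weights $e^{-\lambda V}$ it never exceeds a ratio that can be measured in p+p collisions. This holds for any pair of nuclei, any decreasing density and collision profiles, and any perturbative order, provided that photon events favour small nucleon-nucleon impact parameters. We also prove a lower bound. For p+$A$ collisions, and for estimators based on target participants, it depends on the nuclei only through the surface diffuseness of the target. In these cases we further bound the bias that remains in an arbitrary centrality bin after a correction with p+p data.
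}

\begin{document}
\maketitle

\section{Introduction}

High-$p_T$ photons leave a nuclear collision almost undisturbed, so their centrality dependence can show how the nuclear parton distribution functions (nPDFs) vary across a nucleus. Helenius, Eskola and Paukkunen \cite{HEP} computed this dependence at next-to-leading order with the spatially dependent set EPS09s \cite{EPS09s}. They found it weak: an effect of about 5~\% in Au+Au collisions near $p_T=6$~GeV/c, and almost none in the Pb+Pb range of CMS. The neutron skin was added in ref.~\cite{skin}, and updated minimum bias baselines for light ions are given in ref.~\cite{compendium}. ATLAS has now reported an impact parameter dependence of the nPDFs in photonuclear events \cite{ATLAS}.

The classes of refs.~\cite{HEP,skin} are impact parameter intervals of the optical Glauber model. Experiments cut on soft activity, which biases the yield in two ways. First, a collision that makes a photon has a different activity from an average one \cite{PHENIX,PS,ALICEpPb}. Second, peripheral events contain an excess of grazing nucleon-nucleon collisions, which make few photons \cite{Jia}. The HG-PYTHIA model \cite{LM} combines the two effects. It describes the suppression of about 25~\% seen for $Z$ bosons in 70--90~\% Pb+Pb collisions \cite{CMSZ}, and it is consistent with the ALICE photon data \cite{ALICEgamma}. For a review see ref.~\cite{dEL}, and for recent calculations refs.~\cite{SDC,FHS,Dolan}. The bias can thus be much larger than the nPDF signal. To our knowledge, all existing determinations of it rest on particular profiles and a particular model of particle production.

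Here we bound the bias for a whole class of such models. Our main result is
\begin{equation}
R^\gamma_{AB}(\lambda)\;\le\;R_{\rm pp}(\lambda)\,R^{\rm nPDF}_{AB}(\lambda),
\label{eq:main}
\end{equation}
where $\lambda$ sets how peripheral the class is, $R^{\rm nPDF}_{AB}$ generalizes the quantity computed in ref.~\cite{HEP}, and $R_{\rm pp}$ is a p+p observable. The inequality has no free parameter. We supplement it with a lower bound and with a bound for ordinary centrality bins, and we show by a counterexample where it stops being true.

\section{Prompt photon production in classes of event activity}

\subsection{The calculation framework}
\label{sec:frame}

We work in the Monte Carlo Glauber model \cite{Glauber} and leave its input functions free. Labels $i,k$ refer to nucleons of $A$, and $j,l$ to nucleons of $B$. ``Increasing'' and ``decreasing'' are meant in the weak sense. We make four assumptions.

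\paragraph{(A1) Nucleons.} The transverse positions are $\mathbf{x}_k=\mathbf{c}_A+\mathbf{s}_k$ and $\mathbf{y}_l=\mathbf{c}_B+\mathbf{s}_l$, and the impact parameter is $\mathbf{b}=\mathbf{c}_B-\mathbf{c}_A$. The vectors $\mathbf{s}$ are independent, with radially decreasing probability densities $\tau_k$ and $\tau_l$. Protons and neutrons may have different densities. For a deuteron we require instead that the relative coordinate has a radially decreasing density, as it does for the Hulth\'en wave function.

\paragraph{(A2) Activity.} At fixed positions the pairs collide independently. A pair at distance $\delta$ collides with probability $G(\delta)$, and $\sigma_{\rm in}=\int\dd^2\bd\,G$. The centrality estimator is
\begin{equation}
V=\sum_{\text{colliding pairs}}v_{kl}+\sum_{\text{wounded in }A}u_k+\sum_{\text{wounded in }B}u_l ,
\end{equation}
with independent non-negative terms. The $u$'s have one distribution for each beam. The distribution of $v_{kl}$ may depend on $\delta$, and we require that $P(\text{collision and }v_{kl}>e\,|\,\delta)$ decreases with $\delta$ for every real $e$. This covers $N_{\rm part}$, $N_{\rm coll}$, their mixtures with arbitrary multiplicity fluctuations, and the multiple interaction model of section~\ref{sec:pp}.

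\paragraph{(A3) Photons.} The mean number of photons that the pair $(i,j)$ emits into a given bin is $\sigma_{ij}(\mathbf{s}_i,\mathbf{s}_j)\,t(\delta)$. Here $\int\dd^2\bd\,t=1$, and
\begin{equation}
\sigma_{ij}(\mathbf{s}_i,\mathbf{s}_j)=\sum_{a,a'}r_a^A(x_1,Q^2,\mathbf{s}_i)\,f_a^{i}(x_1,Q^2)\otimes r_{a'}^B(x_2,Q^2,\mathbf{s}_j)\,f_{a'}^{j}(x_2,Q^2)\otimes\hat\sigma^{aa'\to\gamma+X}
\end{equation}
is the local cross section of ref.~\cite{HEP}. We use only that $\sigma_{ij}\ge0$. The spatial modifications $r$, the perturbative order and the isolation criterion are otherwise arbitrary. The emitting pair collides, and its \emph{own activity} $V_0=u_i+u_j+v_{ij}$ is distributed, at given $\delta$, like $V$ in a p+p photon event. The remainder $V'=V-V_0$ is not affected by the emission.

\medskip
A centrality class is a weight $0\le w(V)\le1$, for instance the indicator of a bin. The measured ratio is
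\begin{equation}
R^\gamma_{AB}[w]=\frac{\sigma_{\rm in}}{\sigma^\gamma_{\rm pp}}\,
\frac{\int\dd^2\mathbf{b}\,\langle N_\gamma\,w(V)\rangle_{\mathbf b}}{\int\dd^2\mathbf{b}\,\langle N_{\rm coll}\,w(V)\rangle_{\mathbf b}} .
\label{eq:R}
\end{equation}
We write $R^\gamma_{AB}(\lambda)$ for $w=e^{-\lambda V}$ with $\lambda>0$. This weight can be applied event by event. If $V$ counts hits, it is the probability of seeing none when each hit is recorded with efficiency $1-e^{-\lambda}$. For photon events and for inelastic collisions we define
\begin{equation}
\mu_\gamma(\delta)=t(\delta)\,\langle e^{-\lambda V_0}\rangle_{\gamma,\delta},\qquad
\mu_{\rm in}(\delta)=\frac{G(\delta)}{\sigma_{\rm in}}\,\langle e^{-\lambda V_0}\rangle_{{\rm in},\delta}.
\end{equation}
Integrals without a written measure are over $\dd^2\bd$. The ratio
\begin{equation}
R_{\rm pp}(\lambda)\equiv\frac{\int\mu_\gamma}{\int\mu_{\rm in}}
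=\frac{\langle e^{-\lambda V}\rangle_{\text{p+p, photon events}}}{\langle e^{-\lambda V}\rangle_{\text{p+p, inelastic events}}}
\end{equation}
can be measured without any Glauber input.

\paragraph{(A4) Ordering.} The ratio $\mu_\gamma/\mu_{\rm in}$ decreases with $\delta$. In words, photon events favour small nucleon-nucleon impact parameters.

\medskip
Both $N_\gamma$ and $N_{\rm coll}$ are sums over pairs. In the term $(i,j)$ we change the integration variable from $\mathbf{b}$ to $\bd=\mathbf{x}_i-\mathbf{y}_j$, with unit Jacobian. At fixed positions $V'$ is independent of what happens to this pair. The rest of the event therefore enters through
\begin{equation}
F(\delta)=\frac{1}{AB}\sum_{i,j}\langle e^{-\lambda V'}\rangle_{ij,\delta},
\end{equation}
where everything except $\bd$ is averaged over. In particular, the integral in the denominator of eq.~\eqref{eq:R} equals $AB\,\sigma_{\rm in}\int\mu_{\rm in}F$. We obtain the exact factorization
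\begin{equation}
R^\gamma_{AB}=R^{\rm nPDF}_{AB}\,\Bs,\qquad
\Bs=\frac{\int\mu_\gamma F}{\int\mu_{\rm in}F},\qquad
R^{\rm nPDF}_{AB}=\frac{\sum_{ij}\int\mu_\gamma\,\langle\sigma_{ij}\,e^{-\lambda V'}\rangle_{ij,\delta}}{\sigma^\gamma_{\rm pp}\sum_{ij}\int\mu_\gamma\,\langle e^{-\lambda V'}\rangle_{ij,\delta}} .
\label{eq:fact}
\end{equation}
The factor $R^{\rm nPDF}_{AB}$ is an average of $\sigma_{ij}/\sigma^\gamma_{\rm pp}$ with positive weights, and it contains all nPDF and isospin effects. The bias factor $\Bs$ is the value of $R^\gamma_{AB}$ when these effects are switched off. The same splitting applies to any $w$. For point-like nucleons and a window in $|\mathbf{b}|$ one has $\Bs=1$, and $R^{\rm nPDF}_{AB}$ reduces to the ratio of ref.~\cite{HEP}.

\subsection{The nuclear environment of a colliding pair}

The function $F$ is a many-body integral with no closed form in general, but its shape can be controlled. The factors $1-G$ act like the repulsion between the two species of a Widom--Rowlinson mixture \cite{WR}. We therefore borrow two tools, two-point reflection \cite{BT} and the first Griffiths inequality \cite{Griffiths}. A similar combination gives the monotonicity of Ising correlations \cite{MMS}.

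\begin{lemma}\label{lem:refl}
Divide finitely many points of the plane into two groups. Consider a product of non-negative factors $K(|\mathbf{z}_p-\mathbf{z}_q|)$, each decreasing if $p$ and $q$ are in the same group and increasing otherwise. Fix one point of each group, at mutual distance $\delta$, and integrate over all other points. The result $Z(\delta)$, if finite, increases with $\delta$.
\end{lemma}

\begin{proof}
Let $\delta<\delta'$. Put the fixed point $\alpha$ of the first group at the origin. The fixed point $\beta$ of the second group is at $(\delta,0)$ or $(\delta',0)$. Let $\theta$ be the reflection that exchanges these two positions, and let $H$ be the open half-plane on the side of the mirror that contains the origin and $(\delta,0)$.

Up to a null set, each position is $\mathbf{h}_p$ or $\theta\mathbf{h}_p$ with $\mathbf{h}_p\in H$. Set $\epsilon_p=+1$ for first-group points in $H$ and for second-group points outside $H$, and $\epsilon_p=-1$ otherwise. Two points are closer when they lie on the same side, since $|\mathbf{h}_p-\mathbf{h}_q|\le|\mathbf{h}_p-\theta\mathbf{h}_q|$. Both kinds of factor therefore take their larger value at $\epsilon_p\epsilon_q=+1$. At fixed $\mathbf{h}$'s we can write
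\[
K=K_++K_-\,\epsilon_p\epsilon_q,\qquad K_\pm\ge0 .
\]
We have $\epsilon_\alpha=+1$, while $\epsilon_\beta=+1$ for $\delta'$ and $\epsilon_\beta=-1$ for $\delta$. Hence
\[
Z(\delta')-Z(\delta)=\int\prod_{p\ne\alpha,\beta}\dd^2\mathbf{h}_p\sum_{\{\epsilon\}:\,\epsilon_\alpha=1}\epsilon_\beta\prod\big(K_++K_-\epsilon_p\epsilon_q\big).
\]
Expand the product. Every coefficient is non-negative, and every monomial in the signs sums to zero or to a positive number.
\end{proof}

\begin{lemma}\label{lem:mono}
Under (A1) and (A2), $F(\delta)$ increases with $\delta$.
\end{lemma}

\begin{proof}
Fix $(i,j)$ and all positions. Averaging over $u_m$ for a nucleon $m\neq i,j$ gives the factor
\[
\zeta_m+(1-\zeta_m)\,\mathbf{1}[m\text{ is not wounded}],\qquad \zeta_m=\langle e^{-\lambda u_m}\rangle\le1 .
\]
Multiplying out these factors gives a sum, with non-negative constant coefficients, over sets $S$ of nucleons that are required to be unwounded. For a given $S$ the pairs $(k,l)\ne(i,j)$ are independent. A pair with a member in $S$ contributes $1-G(\delta_{kl})$. Any other pair contributes
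\[
1-\int_0^\infty\dd e\,\lambda e^{-\lambda e}\,P(\text{collision and }v_{kl}>e\,|\,\delta_{kl}).
\]
By (A2), both expressions increase with $\delta_{kl}$.

At fixed $\mathbf{x}_i$ and $\mathbf{y}_j$, the average over positions is the integral over $\mathbf{c}_A$, $\mathbf{c}_B$ and the other nucleons with the weight $\prod_k\tau_k(\mathbf{x}_k-\mathbf{c}_A)\prod_l\tau_l(\mathbf{y}_l-\mathbf{c}_B)$. For a deuteron, the first product and the $\mathbf{c}_A$ integral are replaced by one decreasing factor that links its two nucleons. Lemma~\ref{lem:refl} now applies to each term, with the groups $\{\mathbf{c}_A,\mathbf{x}_k\}$ and $\{\mathbf{c}_B,\mathbf{y}_l\}$.
\end{proof}

We also need a limit on how fast $F$ can grow. Let $U\ge0$ be the part of $V'$ that is lost if the collisions of nucleon $j$ with the nucleons $k\neq i$ are deleted. It vanishes identically in two cases, which we call \emph{one-sided}:
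\begin{itemize}
\item the projectile is a proton, with any estimator allowed by (A2);
\item the projectile is arbitrary, and the estimator counts only wounded nucleons of $B$, so that $v_{kl}=u_k=0$.
\end{itemize}

Let the nucleons of $B$ follow a unit-normalized Woods--Saxon density $\rho(r)=\rho_0\,\phi(r)$, where $\phi=1/(1+e^{(r-R)/a})$, and define
\begin{equation}
M=\max_r\,4\pi r^2|\rho'(r)| .
\end{equation}
If protons and neutrons differ, we take the smaller $a$ and the larger $M$. For lead with $R=6.49$~fm and $a=0.54$~fm, the maximum is at $r\simeq6.67$~fm and $M<0.21~{\rm fm}^{-2}$.

\begin{lemma}\label{lem:helm}
For any function $0\le f\le1$, let $F^0(\delta)=(AB)^{-1}\sum_{ij}\langle f(V'-U)\rangle_{ij,\delta}$. Then $F^0(\delta)/I_0(\delta/a)$ decreases, where $I_0$ is the modified Bessel function. Moreover, both functions $M\delta^2/4\pm F^0(\delta)$ increase.
\end{lemma}

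\begin{proof}
The variable $V'-U$ does not depend on $\mathbf{y}_j$. Let $\Phi(\mathbf{X})\in[0,1]$ be the mean of $f(V'-U)$ at fixed $\mathbf{X}=\mathbf{x}_i-\mathbf{c}_B=\bd+\mathbf{s}_j$. Then each term of $F^0$ is a convolution of radial functions,
\begin{equation}
\int\dd^2\mathbf{X}\,\tau_j(\mathbf{X}-\bd)\,\Phi(\mathbf{X}).
\label{eq:conv}
\end{equation}
The second derivatives of $\tau_j$ are integrable, so $F^0$ is twice continuously differentiable.

We have $\phi'\le0$ and $\phi''=\phi(1-\phi)(1-2\phi)/a^2\le\phi/a^2$. Thus $\nabla^2\rho=\rho''+2\rho'/r\le\rho/a^2$ in three dimensions. Integration along the beam gives $\nabla^2\tau_j\le\tau_j/a^2$ in the plane, and hence $\nabla^2F^0\le F^0/a^2$. The function $I=I_0(\delta/a)$ satisfies $\nabla^2I=I/a^2$, so
\[
\partial_\delta\big[\delta\,(I\,\partial_\delta F^0-F^0\,\partial_\delta I)\big]=\delta\,I\,\big(\nabla^2F^0-F^0/a^2\big)\le0 .
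\]
The square bracket vanishes at $\delta=0$, which proves the first claim.

Next, $4\pi r^2\nabla^2\rho=-\partial_r(4\pi r^2|\rho'|)$, and $r^2|\rho'|$ is log-concave and so has a single maximum. The positive and negative parts of $\nabla^2\rho$ therefore each integrate to $M$, and those of $\nabla^2\tau_j$ to at most $M$. Since $0\le\Phi\le1$, we get $|\nabla^2F^0|\le M$. Integrating over a disc gives $|\partial_\delta F^0|\le M\delta/2$, which is the second claim.
\end{proof}

\section{Results}

\subsection{General bounds and the p+p baseline}
\label{sec:pp}

From now on $F^0$ refers to $f(V)=e^{-\lambda V}$ unless we state otherwise. The quantity $\langle e^{\lambda U}\rangle\equiv\int\mu_\gamma F^0/\int\mu_\gamma F$ is the mean of $e^{\lambda U}$ over the photon events of the class, for unmodified nucleons. It equals one in the one-sided cases.

\begin{theorem}\label{th:main}
Under (A1)--(A4), $\Bs(\lambda)\le R_{\rm pp}(\lambda)$ for all $A$, $B$ and $\lambda>0$, so that eq.~\eqref{eq:main} holds. If $B$ is a Woods--Saxon nucleus, then also
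\begin{equation}
\Bs(\lambda)\ge\frac{\Bs_{\min}(\lambda)}{\langle e^{\lambda U}\rangle},\qquad
\Bs_{\min}(\lambda)=\frac{\int\mu_\gamma\,I_0(\delta/a)}{\int\mu_{\rm in}\,I_0(\delta/a)} .
\label{eq:lower}
\end{equation}
\end{theorem}

\begin{proof}
Let $q=\mu_\gamma/\mu_{\rm in}$. For a weight $m\ge0$ and a function $\varphi$, Chebyshev's identity reads
\[
\int mq\varphi\int m-\int mq\int m\varphi=\frac12\iint m(\delta)\,m(\delta')\,[q(\delta)-q(\delta')]\,[\varphi(\delta)-\varphi(\delta')] .
\]
By (A4), this is non-positive for increasing $\varphi$ and non-negative for decreasing $\varphi$. The choice $m=\mu_{\rm in}$, $\varphi=F$ and Lemma~\ref{lem:mono} give the upper bound.

The choice $m=\mu_{\rm in}I_0$, $\varphi=F^0/I_0$ and Lemma~\ref{lem:helm} give $\int\mu_\gamma F^0\ge\Bs_{\min}\int\mu_{\rm in}F^0$. Since $F^0\ge F$, the right side is at least $\Bs_{\min}\int\mu_{\rm in}F$. Dividing by $\langle e^{\lambda U}\rangle\int\mu_{\rm in}F$ gives eq.~\eqref{eq:lower}. (If $\int\mu_{\rm in}I_0$ diverges, we set $\Bs_{\min}=0$.)
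\end{proof}

The upper bound cannot be improved without information on the nuclei. If their profiles are dilated at fixed $A$ and $B$, then $F\to1$ and $\Bs\to R_{\rm pp}$.

To check (A4) and to see the size of the bounds, we take the standard multiple interaction picture \cite{SvZ,HIJING}. The number $n$ of partonic interactions of a pair is Poisson distributed with any decreasing mean $\chi(\delta)$, and the pair collides if $n\ge1$. Each interaction adds an independent activity, whose mean of $e^{-\lambda V}$ we call $z$. A photon event has $t\propto\chi$ and contains the hard interaction, which for simplicity has the same $z$, plus a Poisson number of others. Up to a common wounded-nucleon factor,
\begin{equation}
\mu_\gamma=z\,t\,e^{-(1-z)\chi},\qquad
\mu_{\rm in}=\big(e^{-(1-z)\chi}-e^{-\chi}\big)/\sigma_{\rm in}.
\end{equation}
Their ratio is proportional to $\chi/(1-e^{-z\chi})$, which grows with $\chi$. Thus (A4) holds for every profile and every $z$.

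For $\chi=\chi_0e^{-\delta^2/\Delta^2}$, we expand in $\chi$ and use $\int_0^\infty\dd y\,e^{-ny}I_0(2\sqrt{xy})=e^{x/n}/n$. With $\kappa=(1-z)\chi_0$ this gives
\begin{equation}
\mathcal{C}(x)=\frac{z\,S_0(\chi_0)\,S_x'(\kappa)}{S_x(\chi_0)-S_x(\kappa)},\qquad
S_x(\kappa)=\sum_{n\ge1}\frac{(-1)^{n+1}\kappa^n\,e^{x/n}}{n\,n!},
\label{eq:closed}
\end{equation}
where $R_{\rm pp}=\mathcal{C}(0)$, $\Bs_{\min}=\mathcal{C}(\Delta^2/4a^2)$ and $\sigma_{\rm in}=\pi\Delta^2S_0(\chi_0)$.

As an illustration, take $\chi_0=10$ and $\sigma_{\rm in}=70$~mb. Then $S_0(10)=2.880$, an inelastic collision has $\langle n\rangle=3.5$ interactions, $\langle\delta^2\rangle_\gamma=\Delta^2=0.77~{\rm fm}^2$ and $\langle\delta^2\rangle_{\rm in}=1.34~{\rm fm}^2$. For $a=0.54$~fm we round $\Delta^2/4a^2$ up to $2/3$. This is allowed because Lemma~\ref{lem:helm} also holds with any smaller $a$. With $S_{2/3}(10)=8.174$ we obtain table~\ref{tab}. As $z\to0$, the ratio $\mu_\gamma/\mu_{\rm in}$ tends to the constant $1/\langle n\rangle$ and the two bounds meet.

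\begin{table}[h]
\centering
\caption{Bounds on the bias factor from eq.~\eqref{eq:closed}. A class keeps events with up to roughly $1/(1-z)$ partonic interactions. The upper bound holds for all systems, and the lower bound as listed for the one-sided cases.}
\label{tab}
\begin{tabular}{lcccccc}
\hline
$z$ & 0.98 & 0.95 & 0.90 & 0.80 & 0.50 & $\to0$\\
\hline
Upper bound $R_{\rm pp}$ & 0.95 & 0.88 & 0.79 & 0.64 & 0.41 & 0.29\\
Lower bound $\Bs_{\min}$ & 0.66 & 0.62 & 0.56 & 0.48 & 0.36 & 0.29\\
\hline
\end{tabular}
\end{table}

\subsection{Small systems: p+Pb and d+Au}

The p+Pb system is one-sided, and so is d+Au if the centrality is taken from the gold participants. Theorem~\ref{th:main} then encloses the nPDF factor,
\begin{equation}
\frac{R^\gamma_{AB}(\lambda)}{R_{\rm pp}(\lambda)}\le R^{\rm nPDF}_{AB}(\lambda)\le\frac{R^\gamma_{AB}(\lambda)}{\Bs_{\min}(\lambda)} .
\label{eq:enclose}
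\end{equation}

In these systems we can also treat ordinary bins. Before applying the class weight, add to each photon event the activity of a random inelastic p+p event. In the Glauber calculation of $N_{\rm coll}$, add to each event the activity of a random p+p photon event. We denote the bias factor after this \emph{cross-embedding} by $\widetilde\Bs[w]$. Like the corrections of refs.~\cite{PHENIX,PS}, it draws on the correlation seen in p+p collisions, but it needs no parametrization of that correlation. For $w=e^{-\lambda V}$ it gives $\widetilde\Bs=\Bs/R_{\rm pp}$.

Consider one photon collision and one independent inelastic collision, with impact parameters $\delta_\gamma$ and $\delta_{\rm in}$. Let $E$ be the sum of their own activities. We replace (A4) by

\paragraph{(A4$'$)} At given $E$, $\delta_\gamma$ is stochastically smaller than $\delta_{\rm in}$.

\medskip
This holds if the own activities do not depend on $\delta$ and $t/G$ decreases. It also holds in the multiple interaction model. To see this, write $\chi=\chi(\delta_\gamma)$ and $\chi'=\chi(\delta_{\rm in})$, and let the two collisions contain $n$ interactions besides the hard one. The joint weight is proportional to
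\[
\chi\,e^{-\chi-\chi'}\big[(\chi+\chi')^n-\chi^n\big]
=\chi\chi'\,e^{-\chi-\chi'}(\chi+\chi')^{n-1}\sum_{p=0}^{n-1}\Big(\frac{\chi}{\chi+\chi'}\Big)^p .
\]
All factors except the sum are symmetric under $\delta_\gamma\leftrightarrow\delta_{\rm in}$, and the sum favours $\delta_\gamma<\delta_{\rm in}$. Hence $P(\delta_\gamma\le\delta<\delta_{\rm in}|n)\ge P(\delta_{\rm in}\le\delta<\delta_\gamma|n)$ for all $\delta$, which is the stochastic order at fixed $n$. At fixed $n$, $E$ is independent of both distances, so (A4$'$) follows.

\begin{theorem}\label{th:bins}
Assume (A1)--(A3) and (A4$'$), a Woods--Saxon target and a one-sided case. Let $w$ be any class, and $f_w$ the fraction of all binary collisions that it contains after cross-embedding. Then
\begin{equation}
\big|\widetilde\Bs[w]-1\big|\le\frac{M\,\big(\langle\delta^2\rangle_{\rm in}-\langle\delta^2\rangle_\gamma\big)}{4f_w}.
\label{eq:bins}
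\end{equation}
For a proton projectile and decreasing $w$, such as a cut $V\le\bar V$, one also has $\widetilde\Bs[w]\le1$.
\end{theorem}

\begin{proof}
Let $F_E$ be the function of Lemma~\ref{lem:helm} with $f(V')=w(V'+E)$. Both event samples contain the same total $E$, so
\[
\widetilde\Bs=\frac{\langle F_E(\delta_\gamma)\rangle}{\langle F_E(\delta_{\rm in})\rangle},\qquad \langle F_E(\delta_{\rm in})\rangle=f_w .
\]
Apply (A4$'$) to the increasing functions $M\delta^2/4\pm F_E$ and average over $E$. This gives eq.~\eqref{eq:bins}.

For a proton at fixed $\mathbf{X}$, $V'$ is a sum of independent terms, one for each nucleon $l\ne j$. The probability that such a term exceeds $e\ge0$ is the convolution of $\tau_l$ with a radial function that decreases by (A2). A convolution of non-negative radially decreasing functions is radially decreasing, as one sees by writing both as superpositions of discs. Thus $V'$ decreases stochastically with $|\mathbf{X}|$, and $1-\Phi$ is radially decreasing for decreasing $w$. By eq.~\eqref{eq:conv} so is $1-F_E$, and (A4$'$) gives $\widetilde\Bs\le1$.
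\end{proof}

For lead and the profiles of table~\ref{tab}, the right side of eq.~\eqref{eq:bins} is below $0.03/f_w$. In a bin that holds 30~\% of the binary collisions, the cross-embedded ratio therefore equals $R^{\rm nPDF}_{AB}$ to within 10~\%, whatever the multiplicity distributions are.

The proofs use only the ordering of the two processes, so the inelastic reference can be replaced by a second photon bin. This removes $N_{\rm coll}$ from the analysis. The error in eq.~\eqref{eq:bins} is then set by the difference of $\langle\delta^2\rangle$ between the two photon bins.

\subsection{Large systems: Au+Au and Pb+Pb}

The upper bound \eqref{eq:main} applies to these collisions with any estimator allowed by (A2), including the sum of forward and backward detectors. Equations~\eqref{eq:enclose} and \eqref{eq:bins} apply if the participants of only one nucleus are counted. For other estimators our lower bound contains $\langle e^{\lambda U}\rangle$, which has to be evaluated in a model.

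The upper bound also constrains data in ordinary bins. Let $N(\bar V)$ be the number of binary collisions in events with $V\le\bar V$. The identity $e^{-\lambda V}=\lambda\int_0^\infty\dd\bar V\,e^{-\lambda\bar V}\,\mathbf{1}[V\le\bar V]$ turns eq.~\eqref{eq:main} into
\begin{equation}
\frac{\int_0^\infty\dd\bar V\,e^{-\lambda\bar V}N(\bar V)\,R^\gamma_{AB}[V\le\bar V]}{\int_0^\infty\dd\bar V\,e^{-\lambda\bar V}N(\bar V)}\le R_{\rm pp}(\lambda)\,R^{\rm nPDF}_{AB}(\lambda).
\end{equation}
In particular, binary scaling cannot hold in all classes for unmodified nucleons once $R_{\rm pp}(\lambda)<1$ for some $\lambda$.

The averaging over $\bar V$ cannot be dropped in general. Take $A=B=2$, Gaussian densities of width $L$, a black disc $G$, and $V=N_{\rm coll}$, so that $R_{\rm pp}=1$. The class $N_{\rm coll}\le2$ rejects an event if at least two of the three other pairs collide. At large $L$, the distance between the two nucleons of a nucleus has density $K_0/L^2$ near the origin, with $K_0$ a constant. Inclusion-exclusion then gives the rejection probability
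\[
\frac{K_0^2}{L^4}\big[\,3\sigma_{\rm in}^2-2\,(G*G*G)(\delta)\,\big]+o(L^{-4}).
\]
The bracket grows strictly with $\delta$ inside the disc. If $t/G$ is decreasing and not constant, photon events are rejected less often than ordinary collisions. Hence $\Bs>1$ for this peripheral cut when $L$ is large.

These results limit how the weak centrality dependence of ref.~\cite{HEP} can appear in data. It is multiplied by a factor that is at most $R_{\rm pp}$. In the example of table~\ref{tab}, the class $z=0.95$ keeps events with up to about six nucleon-nucleon collisions. Its photon yield is lowered by at least 11~\% in Pb+Pb collisions, for any nuclear profiles. This is twice the Au+Au nPDF effect quoted in the introduction.

A fall of $R^\gamma_{AA}$ towards peripheral classes, such as the PHENIX trend discussed in ref.~\cite{HEP}, is therefore not by itself evidence for spatial nPDFs. A rise is more informative. If $R^\gamma_{AB}(\lambda)/R_{\rm pp}(\lambda)$ exceeds the minimum bias ratio, no choice of profiles in $\Bs$ can account for it. Within our assumptions, the local cross section must then depend on position, through the nPDFs or through the neutron skin.

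\section{Summary}

We have extended the centrality-dependent prompt photon ratio of ref.~\cite{HEP} to classes selected by soft activity, and bounded the resulting bias factor. For exponential weights it is at most the measurable p+p ratio $R_{\rm pp}$, in every collision system. In p+Pb collisions, and in any system with a target-participant estimator, it is at least $\Bs_{\min}$. In those cases eq.~\eqref{eq:bins} also bounds the bias left in any bin after cross-embedding. The bounds hold for arbitrary spatial nPDFs and at any perturbative order. They thus apply at once to all models that satisfy the stated assumptions, where earlier calculations treated one model at a time.

We have not produced new perturbative cross sections, and the numbers in table~\ref{tab} are illustrative until $R_{\rm pp}$ is measured. The assumptions exclude hard-core correlations, nuclear deformation, colour fluctuations, and the sharing of energy between successive collisions of a nucleon. The last two are expected to matter at large momentum fractions \cite{Dolan,Perepelitsa}. Where $R^{\rm nPDF}_{AB}$ is known well enough, a violation of eq.~\eqref{eq:main} would show that one of the assumptions fails, and no retuning of the profiles or multiplicity distributions within them could remove it.

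\end{document}
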